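\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{\bf A short proof of the blow-up rate for strongly perturbed
semilinear wave equations in the conformal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamza and Saidi proved that radial solutions of the conformal semilinear wave
equation, perturbed by a term of size $|U|^{p}/\log^a(2+U^2)$ with $a>2$, blow up
at the ODE rate when the origin is non-characteristic. We give a short proof of
this theorem, which needs no symmetry and covers every $a>1$. We show that the
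supremum, over all vertices, of the flux through a light cone satisfies a linear
inequality with a small coefficient. This single step replaces the three Lyapunov
functionals and the Pohozaev identity of the earlier proofs.
\end{abstract}

\section{Introduction}

We are interested in the rate of blow-up for the equation
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
\partial_t^2U=\Delta U+|U|^{p-1}U+f(U)+g(x,t,\nabla U,\partial_tU),\\[2pt]
(U,\partial_tU)(0)=(U_0,U_1)\in H^1_{loc,u}\times L^2_{loc,u}(\R^N),
\end{array}
\right.
\end{equation}
where $U$ is real valued and the power is the conformal one:
\[
p=p_c=1+\frac4{N-1},\qquad N\ge2 .
\]
The uniformly local norms are the suprema of the $H^1$ and $L^2$ norms over all
balls of radius one. The functions $f$ and $g$ are of class $C^1$, $g$ is globally
Lipschitz, and for some $M>0$ and $a>1$,
\[
(H_f)\quad |f(v)|\le M\Big(1+\frac{|v|^p}{\log^a(2+v^2)}\Big),
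\qquad
(H_g)\quad |g(x,t,\xi,\zeta)|\le M(1+|\xi|+|\zeta|).
\]

As in \cite{HS2}, we work in the framework of a well-posed Cauchy problem with
finite speed of propagation. What we use of this framework is listed at the end of
the introduction. A blow-up solution lives on its maximal influence domain
$D_U=\{(x,t): 0\le t<T(x)\}$, where $x\mapsto T(x)$ is $1$-Lipschitz
(see \cite{Al}). A point $x_0$ is called non-characteristic if, for some
$\delta_0=\delta_0(x_0)\in(0,1)$,
\begin{equation}\label{nc}
\big\{(x,t)\neq(x_0,T(x_0)):\ 0\le t\le T(x_0)-\delta_0|x-x_0|\big\}\subset D_U .
\end{equation}
The rate is usually expressed in the similarity variables
\begin{equation}\label{sim}
y=\frac{x-x_0}{T_0-t},\qquad s=-\log(T_0-t),\qquad
w_{x_0,T_0}(y,s)=(T_0-t)^\alpha U(x,t),
\end{equation}
where $0<T_0\le T(x_0)$ and $\alpha=\frac2{p-1}=\frac{N-1}2$. Blow-up at the ODE
rate means that, for $T_0=T(x_0)$, the norm of $(w,\partial_sw)$ in
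$H^1\times L^2(B)$ stays between two positive constants. Here $B$ is the unit ball
of $\R^N$.

\medskip

When $f=g=0$, this rate was established at non-characteristic points by Merle and
Zaag \cite{MZ1,MZ2,MZ3} for $1<p\le p_c$, starting from the Lyapunov functional and
the blow-up criterion of Antonini and Merle \cite{AM}. Killip, Stovall and Visan
\cite{KSV} traced that functional back to the dilation identity. Working in the
original variables, they simplified parts of the argument and included the
Klein--Gordon equation.

\medskip

Perturbations with $|f(v)|\le M(1+|v|^{\gamma})$, $\gamma<p$, were treated by Hamza
and Zaag \cite{HZ1,HZ2}. Under $(H_f)$, Hamza and Saidi settled the subconformal
case in \cite{HS1}, and the conformal case in \cite[Theorem 6]{HS2} for radial
solutions and $a>2$. Hamza \cite{H1} then removed the symmetry assumption, still for
$a>2$. More recently he treated a different conformal problem, in which the leading
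term itself carries a negative power of a logarithm \cite{H2}.

\medskip

The difficulty at $p=p_c$ is that the energy in similarity variables is dissipated
only on $\partial B$, whereas $f$ produces an error of size
$s^{-a}\int_B|w|^{p+1}$. In \cite{HS2} and \cite{H1} this is overcome in three
rounds, each with its own Lyapunov functional. The first gives an exponential bound.
The second gives a polynomial bound, by means of a time-dependent weight and a
Pohozaev identity. The third bounds the energy, after which the analysis of Merle
and Zaag can be started.

We argue instead on all light cones at once. Let $\Lambda$ bound the total boundary
dissipation of every cone whose vertex lies in a compact part of \eqref{nc}. An
interior point of one cone lies on the boundary of many others, so $\Lambda$ also
controls the solution inside the cones, and it does so \emph{linearly}. Since
$s^{-a}$ is integrable at infinity, the error accumulated after a late time is at
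most $\Lambda/2$, and it can be absorbed. No preliminary growth bound is needed.

\medskip

To state the results, fix a non-characteristic point $x_0$ and write $T=T(x_0)$.
Given $t_0\in[0,T)$, put
\[
s_0=-\log(T-t_0),\qquad B_0=B\Big(x_0,\frac{T-t_0}{\delta_0}\Big),\qquad
A=\|(U,\partial_tU)(t_0)\|_{H^1\times L^2(B_0)} .
\]
For $T_0\in(t_0,T]$, let
\[
d_{T_0}(x,t)=T_0-t-\delta_0|x-x_0|,\qquad
\Omega_{T_0}=\{(x,t):\ t>t_0,\ d_{T_0}(x,t)>0\}.
\]
To a vertex $z=(b,\tau)\in\Omega_{T}$ we attach the light cone
$\cone_z=\{(x,t):t_0<t<\tau-|x-b|\}$, the dilation derivative
\[
Z_zU=(x-b)\cdot\nabla U+(t-\tau)\partial_tU+\alpha U,
\]
and the flux
\begin{equation}\label{flux}
\Phi(z)=\int_{|x-b|<\tau-t_0}(Z_zU)^2(x,\tau-|x-b|)\,\frac{\mathrm{d}x}{|x-b|}.
\end{equation}
By Fubini's theorem, $\Phi(z)\in[0,\infty]$ is defined for almost every $z$. In the
variables \eqref{sim}, it is the total dissipation
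$\int\!\int_{\partial B}(\partial_sw_{b,\tau})^2\dd\sigma\dd s$ after time $t_0$.

\begin{thm}[\bf Uniform bound on the flux]\label{T1}
Let $a>1$, let $U$ be a blow-up solution of \eqref{eq} and let $x_0$ be
non-characteristic. There is $S_1=S_1(N,a,M,\delta_0)\ge1$ such that, if
$s_0\ge S_1$, then
\[
\Phi(z)\le K_1\quad\text{for almost every }z\in\Omega_T,
\]
where $K_1=K_1(N,a,M,\delta_0,s_0,A)$.
\end{thm}

From this bound we derive the main result.

\begin{thm}[\bf Optimal blow-up rate]\label{T2}
Let $a>1$, let $U$ be a blow-up solution of \eqref{eq} and let $x_0$ be
non-characteristic. There are $\varepsilon_0=\varepsilon_0(N)>0$ and
$S_2=S_2(N,a,M,\delta_0)\ge S_1$ such that, if $s_0\ge S_2$, then for all
$s\ge s_0$
\[
\varepsilon_0\le\|w_{x_0,T}(s)\|_{H^1(B)}+\|\partial_sw_{x_0,T}(s)\|_{L^2(B)}\le K_2,
\]
where $K_2=K_2(N,a,M,\delta_0,s_0,A)$. In particular, one may take
$s_0=\max(S_2,-\log\frac T4)$.
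\end{thm}

Write $DU=(\nabla U,\partial_tU)$ and
\[
\mathcal N(t)^2=\int_{B(x_0,T-t)}
\Big((T-t)|DU(x,t)|^2+\frac{U(x,t)^2}{T-t}\Big)\dd x .
\]
We have $2\alpha=N-1$ and
$\partial_sw=(T-t)^{\alpha+1}\partial_tU-y\cdot\nabla w-\alpha w$. Hence the
quantity estimated in Theorem \ref{T2} is comparable to $\mathcal N(t)$, with
constants depending only on $N$, and the theorem has the following equivalent form
in the original variables.

\begin{cor}\label{C3}
Under the assumptions of Theorem \ref{T2}, we have
$\varepsilon_1\le\mathcal N(t)\le K_3$ for all $t\in[t_0,T)$, where
$\varepsilon_1=\varepsilon_1(N)>0$ and $K_3=K_3(N,a,M,\delta_0,s_0,A)$.
\end{cor}

\begin{rem}
Theorem 6 and Corollary 7 of \cite{HS2} are the case where $a>2$, $U$ is radial and
the non-characteristic point is $x_0=0$. The norms on $(0,1)$ in those statements
are understood as the radial form of the norms on $B$. They are taken with the
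measure $y^{N-1}\mathrm{d}y$, which is the one used in the energy of \cite{HS2}. The
range $1<a\le2$ is not covered by the optimal estimates of \cite{HS2} or \cite{H1}.
\end{rem}

\begin{rem}
Several ingredients come from earlier work, although all of them are proved below.
Lemma \ref{Lflux} is the dissipation identity of \cite{MZ2}, in the dilation form of
\cite{KSV}. Placing the vertex below the blow-up graph is the idea behind the
criterion of \cite{AM}. Averaging the flux over vertices goes back to
\cite{MZ2,MZ3}, and in \cite[(7.14)]{KSV} it is made to control all derivatives;
Lemma \ref{Lav} is a local variant of this. The logarithm is handled by splitting
according to the size of $U$, as in \cite{HS1,HS2}. Section \ref{S3} uses two ideas
of Merle and Zaag: a critical Gagliardo--Nirenberg inequality on small balls for the
upper bound, and small-data existence for the lower bound. Our contribution is to
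close the estimate on the supremum of the flux, through Proposition \ref{P}.
Absorbing a supremum over all centers and scales is itself a familiar device in
elliptic regularity (see for example \cite{Si}).
\end{rem}

\paragraph{Layout of the paper.}
Theorem \ref{T1} is proved in Section \ref{S2} and Theorem \ref{T2} in Section
\ref{S3}. Appendix \ref{App} contains two consequences of the Sobolev inequalities.

\medskip

Constants denoted by $C$ depend only on $N,a,M,\delta_0$. Those denoted by $K$ may
also depend on $s_0$ and $A$. We always assume $s_0\ge1$, and we set
\[
F(v)=\int_0^vf,\qquad P(v)=\frac{|v|^{p+1}}{p+1}+F(v),
\]
\[
e=\tfrac12|DU|^2-P(U),\qquad
L=\tfrac12(\partial_tU)^2-\tfrac12|\nabla U|^2+P(U).
\]
Cutting the integral that defines $F$ at $|v|^{1/2}$, we obtain from $(H_f)$
\begin{equation}\label{Fb}
|F(v)|+|vf(v)|\le C\Big(1+\frac{|v|^{p+1}}{\log^a(2+v^2)}\Big).
\end{equation}
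Moreover, since $f(v)=o(|v|^p)$ at infinity,
\begin{equation}\label{Pb}
|f(v)|\le|v|^p+C,\qquad |vf(v)|\le\tfrac12|v|^{p+1}+C,\qquad
-C\le P(v)\le C(1+|v|^{p+1}).
\end{equation}

The Cauchy theory enters only through the following two properties. Both are part of
the notion of solution used in \cite{HS2,H1}.
\begin{itemize}
\item[(W1)] Locally in its domain, $(U,\partial_tU)$ is continuous in time with
values in $H^1\times L^2$. The identities obtained on multiplying \eqref{eq} by
$\partial_tU$, $\partial_jU$ and $U$ hold in the sense of distributions:
\begin{align}
\partial_te-\dv(\partial_tU\,\nabla U)&=g\,\partial_tU,\label{en}\\
\partial_t(\partial_tU\,\partial_jU)-\dv(\partial_jU\,\nabla U)-\partial_jL
&=g\,\partial_jU,\label{mo}\\
\partial_t(U\partial_tU)-\dv(U\nabla U)
&=(\partial_tU)^2-|\nabla U|^2+|U|^{p+1}+Uf(U)+Ug.\label{vi}
\end{align}
\item[(W2)] Data in $H^1_{loc,u}\times L^2_{loc,u}$ at a time $t_1$ generate a
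solution on $\R^N$. Its norm in that space is locally bounded in time, and it can be
continued as long as this norm stays bounded. If the data agree with
$(U,\partial_tU)(t_1)$ on $B(x_0,r)$ and the solution exists up to time $t_1+r$,
then $T(x_0)\ge t_1+r$.
\end{itemize}
Property (W2) is needed only for the lower bound.

\section{Proof of Theorem \ref{T1}}\label{S2}

The proof has three parts:
\begin{itemize}
\item We bound the flux by the data and an error due to $f$ and $g$.
\item We bound this error by a small multiple of the supremum of the flux.
\item We combine the two bounds.
\end{itemize}

\subsection{The flux through a light cone}

The error in question is
\[
R_z=g\,Z_zU+\alpha Uf(U)-(N+1)F(U).
\]

\begin{lem}\label{Lflux}
There is $K_0=K_0(N,a,M,\delta_0,s_0,A)\ge1+A^2$ such that, for almost every
$z\in\Omega_T$,
\[
\Phi(z)\le K_0+\iint_{\cone_z}|R_z|\dd x\dd t .
\]
\end{lem}

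\begin{proof}
Multiply \eqref{en} by $t-\tau$, \eqref{mo} by $x_j-b_j$ and \eqref{vi} by $\alpha$,
and add. Because $2(\alpha+1)=\alpha(p+1)=N+1$, the quadratic terms and the pure
power cancel outside the divergence, and we find
\begin{equation}\label{dil}
\partial_tJ^0-\dv J=R_z,
\end{equation}
where
\[
J^0=\partial_tU\,Z_zU-(t-\tau)L,\qquad J=Z_zU\,\nabla U+(x-b)L .
\]
Let $r=|x-b|$, $\omega=(x-b)/r$, $B'=B(b,\tau-t_0)\subset B_0$ and
$\tilde U(x)=U(x,\tau-r)$. On the lateral boundary $t=\tau-r$ of the cone,
\[
Z_zU=r(\omega\cdot\nabla U-\partial_tU)+\alpha U=r\partial_r\tilde U+\alpha\tilde U .
\]
There the terms in $L$ drop out of $\omega\cdot J-J^0$. Using
$\dv\omega=2\alpha/r$, we get
\[
\omega\cdot J-J^0=\frac{(Z_zU-\alpha U)\,Z_zU}{r}
=\frac{(Z_zU)^2}{r}-\frac\alpha2\dv(\tilde U^2\omega).
\]
Integrating \eqref{dil} over $\cone_z$ therefore gives
\begin{equation}\label{id}
\Phi(z)=-\int_{B'}J^0(t_0)\dd x+\frac\alpha2\int_{\partial B'}U(t_0)^2\dd\sigma
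-\iint_{\cone_z}R_z\dd x\dd t .
\end{equation}

With the regularity in (W1), this computation is valid for each $b$ and almost every
$\tau$. Indeed, test \eqref{dil} on $\{t>t_0\}$ with
$\min(1,(\tau-t-r)_+/\epsilon)$ and let $\epsilon\to0$. Lebesgue's differentiation
theorem applies because $J^0$ and $J$ are affine in $\tau$, with locally integrable
coefficients. Also, by Fubini's theorem, $x\mapsto U(x,\max(t_0,\tau-r))$ belongs to
$H^1(B_0)$ for almost every $\tau$. Thus $\tilde U\in H^1(B')$, and it has the same
trace on $\partial B'$ as $U(t_0)$. The point $r=0$ contributes nothing since
$N\ge2$.

On $B'$ we have $|J^0(t_0)|\le C(1+|DU|^2+|U|^{p+1})$, and
$H^1(B_0)\subset L^{p+1}(B_0)$. So the first term on the right of \eqref{id} is at
most $K$. For the second, extend $U(t_0)$ from $B_0$ to a function $\varphi$ with
$\|\varphi\|_{H^1(\R^N)}\le K$. Integration along outgoing rays gives
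$\int_{\partial B'}\varphi^2\le2\int_{\R^N\setminus B'}|\varphi||\nabla\varphi|\le K$.
\end{proof}

\subsection{A linear estimate for the perturbation}

In this subsection we fix $T_0\in(t_0,T]$ and a number $\Lambda$ such that
\begin{equation}\label{hyp}
1+A^2\le\Lambda<\infty,\qquad \Phi\le\Lambda\ \text{ almost everywhere in }\Omega_{T_0}.
\end{equation}

\begin{prop}\label{P}
There is $C_1=C_1(N,a,M,\delta_0)$ such that \eqref{hyp} implies
\[
\iint_{\cone_z}|R_z|\dd x\dd t\le \frac{C_1}{s_0^{a-1}}\,\Lambda
\qquad\text{for all }z\in\Omega_{T_0}.
\]
\end{prop}

The proof rests on two lemmas. The first converts the flux into a space-time bound.

\begin{lem}\label{Lav}
Assume \eqref{hyp}, and let $h,\ell>0$. If $E\subset\Omega_{T_0}$ is a measurable set
of diameter at most $h$ on which $d_{T_0}\ge2\ell$, then
\[
\iint_E\Big(|DU|^2+\frac{U^2}{\ell^2}\Big)\dd x\dd t
\le C\Lambda\,\frac h\ell\Big(1+\frac h\ell\Big)^N .
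\]
\end{lem}

\begin{proof}
The functions $\xi_1,\dots,\xi_N,|\xi|,1$ are linearly independent on the unit ball.
By the equivalence of norms in finite dimension and by scaling, at each point $(x,t)$
\begin{equation}\label{gram}
\ell^{N+1}\Big(|DU|^2+\frac{U^2}{\ell^2}\Big)\le
C\int_{|\xi|<\ell}\big(\xi\cdot\nabla U-|\xi|\partial_tU+\alpha U\big)^2
\frac{\mathrm{d}\xi}{|\xi|}.
\end{equation}
The bracket on the right is $Z_zU(x,t)$ for the vertex
$z=(b,\tau)=(x-\xi,t+|\xi|)$.

Fix $(x_1,t_1)\in E$. If $(x,t)\in E$ and $|\xi|<\ell$, then
$d_{T_0}(z)\ge2\ell-2|\xi|>0$, and $z$ belongs to
\[
\mathcal V=\big\{(b,\tau)\in\Omega_{T_0}:\ |b-x_1|\le h+\ell,\ \
\big|\tau-t_1-|b-x_1|\big|\le2h\big\}.
\]
This set has measure at most $Ch(h+\ell)^N$. Integrate \eqref{gram} over $E$. The
change of variables $(x,t,\xi)\mapsto(x,\tau,b)$ preserves Lebesgue measure, so by
\eqref{flux} the resulting right-hand side is at most
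\[
C\int_{\mathcal V}\Phi(z)\dd z\le C\Lambda h(h+\ell)^N .\qedhere
\]
\end{proof}

The second lemma adds the nonlinear term. Sobolev's inequality would bound it by
$\Lambda^{(p+1)/2}$, which could not be absorbed. The equation gives a linear bound.

\begin{lem}\label{Lslab}
Assume \eqref{hyp}. Let $z=(b,\tau)\in\Omega_{T_0}$, $0<\rho\le1$ and
$\Sigma_\rho=\cone_z\cap\{\rho\le\tau-t<2\rho\}$. Then
\[
\iint_{\Sigma_\rho}\Big(|DU|^2+\frac{U^2}{\rho^2}+|U|^{p+1}\Big)\dd x\dd t\le C\Lambda .
\]
\end{lem}

\begin{proof}
We may assume that $\Sigma_\rho$ is not empty. Put $\ell=(1-\delta_0)\rho/4$. On
$\Sigma_\rho$,
\[
d_{T_0}(x,t)\ge d_{T_0}(z)+(\tau-t)-\delta_0|x-b|\ge4\ell .
\]
Let $\chi=(1-\operatorname{dist}(\cdot,\Sigma_\rho)/\ell)_+$ and
$E=\{\chi>0\}\cap\{t>t_0\}$. The diameter of $E$ is at most $C\ell$, and
$d_{T_0}\ge2\ell$ on $E$ because $d_{T_0}$ is $2$-Lipschitz. By Lemma \ref{Lav},
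\begin{equation}\label{quad}
\iint_E\Big(|DU|^2+\frac{U^2}{\ell^2}\Big)\le C\Lambda .
\end{equation}
Testing \eqref{vi} with $\chi$ on $\{t>t_0\}$ gives
\begin{align*}
\iint_E\chi\big(|U|^{p+1}+Uf(U)\big)
={}&\iint_E\chi\big(|\nabla U|^2-(\partial_tU)^2-Ug\big)\\
&+\iint_EU\big(\nabla U\cdot\nabla\chi-\partial_tU\,\partial_t\chi\big)
-\int_{B_0}(\chi U\partial_tU)(t_0).
\end{align*}
The last integral is at most $A^2\le\Lambda$ in absolute value. The other two are at
most $C\Lambda$, by \eqref{quad}, $(H_g)$, $|D\chi|\le1/\ell$ and $|E|\le C$. By
\eqref{Pb}, the left-hand side is at least
$\frac12\iint_{\Sigma_\rho}|U|^{p+1}-C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
The cone $\cone_z$ is the union of the sets $\Sigma_\rho$ with
$\rho=2^{-k}e^{-s_0}$, $k\ge1$. On $\Sigma_\rho$ we have
$|Z_zU|\le C(\rho|DU|+|U|)$. Moreover, at each point either $|U|^{p+1}\le1/\rho$ or
$\log(2+U^2)\ge\frac2{p+1}|\log\rho|$. Hence $(H_g)$ and \eqref{Fb} give
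\[
|R_z|\le C\rho\Big(|DU|^2+\frac{U^2}{\rho^2}\Big)+\frac C\rho
+\frac{C|U|^{p+1}}{|\log\rho|^a}\qquad\text{on }\Sigma_\rho .
\]
Since $|\Sigma_\rho|\le C\rho^{N+1}$, Lemma \ref{Lslab} yields
\[
\iint_{\Sigma_\rho}|R_z|\le C\Lambda\big(\rho+|\log\rho|^{-a}\big)
\le\frac{C\Lambda}{(s_0+k\log2)^a}.
\]
Summing over $k\ge1$, which is possible because $a>1$, gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Choose $S_1\ge1$ with $C_1S_1^{1-a}\le\frac12$, and let $s_0\ge S_1$. For
$t_0<T_0<T$, define
\[
\Lambda=K_0+\sup_{z\in\Omega_{T_0}}\iint_{\cone_z}|R_z|\dd x\dd t .
\]
This number is finite by (W1). Indeed, $|R_z|\le C(1+|DU|^2+|U|^{p+1})$ on
$\cone_z\subset\Omega_{T_0}$, and the closure of $\Omega_{T_0}$ is a compact subset of
$D_U$ by \eqref{nc}. Lemma \ref{Lflux} shows that \eqref{hyp} holds. Proposition
\ref{P} then gives
\[
\Lambda\le K_0+\tfrac12\Lambda .
\]
Thus $\Phi\le2K_0$ almost everywhere in $\Omega_{T_0}$. As $K_0$ does not depend on
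$T_0$, we let $T_0$ increase to $T$ along a sequence and obtain the theorem with
$K_1=2K_0$. \qed

\section{Proof of Theorem \ref{T2}}\label{S3}

We prove the theorem in the form of Corollary \ref{C3}, starting with the upper
bound. Throughout the section, $s_0\ge S_1$, $t_1\in[t_0,T)$ and $\lambda=T-t_1$.

\subsection{The upper bound}

Let $x_1\in B(x_0,\lambda)$, $\ell=(1-\delta_0)\lambda/4$ and $h=\theta\ell$, where
$\theta\in(0,1)$ will be chosen below. Constants $K$ are independent of $\theta$,
while constants $K_\theta$ may depend on it. Neither depends on $(x_1,t_1)$. Put
\[
B_h=B(x_1,h),\qquad t_-=\max(t_0,t_1-h),\qquad Q=B_h\times(t_-,t_1+h).
\]
Since $d_T(x_1,t_1)\ge4\ell$, we have $d_T\ge2\ell$ on $Q$. By Theorem \ref{T1},
Lemma \ref{Lav} applies with $T_0=T$ and $\Lambda=2K_0$. It gives
\begin{equation}\label{mor}
\iint_Q\Big(|DU|^2+\frac{U^2}{\ell^2}\Big)\le K\theta .
\end{equation}

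Let $m$ be the mean of $U$ over $B_h\times(t_1,t_1+h)$, let $V=U(t_1)-m$, and let
$q=\frac{2N}{N-1}$. From \eqref{mor}, the trace inequality \eqref{A1} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\|V\|_{L^q(B_h)}^2\le K\theta,\qquad m^2\le K_\theta h^{1-N}.
\end{equation}
By H\"older's inequality and the relation $(N-1)(p+1)=2(N+1)$, it follows that
\begin{equation}\label{low}
\int_{B_h}\big(V^2+U(t_1)^2\big)\le K_\theta h,\qquad
\int_{B_h}|m|^{p+1}\le\frac{K_\theta}h .
\end{equation}

Next, let $\chi(x)=\min\big(1,(2-2|x-x_1|/h)_+\big)$ and $\eta(t)=(t-t_1+h)/h$. Test
the energy identity \eqref{en} with $\eta\chi^2$ between $t_-$ and $t_1$:
\[
\int\chi^2e(t_1)=\eta(t_-)\int\chi^2e(t_-)
+\int_{t_-}^{t_1}\!\!\int\Big(\frac{\chi^2e}h
-\eta\,\partial_tU\,\nabla U\cdot\nabla(\chi^2)+\eta\chi^2g\,\partial_tU\Big).
\]
By \eqref{Pb}, $e\le\frac12|DU|^2+C$. The first term on the right vanishes unless
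$t_-=t_0$, and then it is at most $A^2+C$. The second is at most $K/h$, by
\eqref{mor} and $(H_g)$. Using \eqref{Pb} and \eqref{low}, and then \eqref{A2} with
\eqref{small} and \eqref{low}, we get
\[
\int\chi^2|DU(t_1)|^2\le\frac{K_\theta}h+C\int\chi^2|V|^{p+1}
\le\frac{K_\theta}h+K\theta^{\frac{p-1}2}\int\chi^2|\nabla U(t_1)|^2 .
\]
Fix $\theta$ so that $K\theta^{(p-1)/2}\le\frac12$, and absorb the last term.
Together with \eqref{low}, this gives
\[
\int_{B(x_1,h/2)}\Big(h|DU(t_1)|^2+\frac{U(t_1)^2}h\Big)\le K_\theta .
\]
The ratio $h/\lambda=\theta(1-\delta_0)/4$ is now fixed, and $B(x_0,\lambda)$ is
covered by $C\theta^{-N}$ such balls. Hence $\mathcal N(t_1)\le K_3$.

\subsection{The lower bound}

We give the details of the standard argument (compare \cite[Lemma 3.1]{MZ3}). Here
$c$ denotes constants depending only on $N$, and
$\varepsilon=\varepsilon(N)\in(0,1)$ will be chosen below.

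The function $u(y,\tau)=\lambda^\alpha U(x_0+\lambda y,t_1+\lambda\tau)$ solves
\eqref{eq} with $f$ and $g$ replaced by
$f_\lambda(u)=\lambda^{\alpha+2}f(\lambda^{-\alpha}u)$ and
$g_\lambda=\lambda^{\alpha+2}g$. By \eqref{Pb}, $(H_g)$ and $\alpha p=\alpha+2$,
there is $S_2\ge S_1$ such that $\lambda\le e^{-S_2}$ implies
\begin{equation}\label{res}
|f_\lambda(u)|\le\varepsilon+|u|^p,\qquad |g_\lambda|\le\varepsilon+|Du| .
\end{equation}
Let $s_0\ge S_2$, and suppose that $\mathcal N(t_1)<\varepsilon$. Then
$(u,\partial_\tau u)(0)$ has norm less than $\varepsilon$ in $H^1\times L^2(B)$, and
so also in $H^1\times L^2(B(0,r))$ for some $r\in(1,2)$. Extend these data to $\R^N$
with norm at most $c\varepsilon$. Let $\bar u$ be the solution of the rescaled
equation which they generate, on its maximal interval $[0,\tau^*)$, and set
\[
Y(\tau)=\sup_{b\in\R^N}\int_{B(b,1)}\big(|D\bar u|^2+\bar u^2\big)\dd y,\qquad
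X(\tau)=\sup_{b\in\R^N}\int_{B(b,1)}|\bar u|^{p+1}\dd y .
\]
By Sobolev's inequality, $X\le cY^{(p+1)/2}$. In particular
$X(0)\le c\varepsilon^{p+1}$. Since $Y$ is locally bounded, $\bar u$ is locally
Lipschitz in time with values in $L^2_{loc,u}$. As $p+1$ is below the Sobolev
exponent, interpolation shows that $X$ is continuous.

Test the energy identity for $\bar u$, and the identity
$\partial_\tau(\bar u^2)=2\bar u\,\partial_\tau\bar u$, with the translates of a fixed
spatial cutoff equal to $1$ on $B$. By \eqref{res}, the potential is at most
$\varepsilon|\bar u|+|\bar u|^{p+1}$ in absolute value. After Young's inequality we
obtain
\[
Y(\tau)\le c\Big(\varepsilon^2+X(\tau)+\int_0^\tau Y\Big),
\qquad \tau\in I=[0,2]\cap[0,\tau^*).
\]
If $X\le\varepsilon^2$ on $[0,\tau]\subset I$, Gronwall's lemma gives
$Y\le c\varepsilon^2$ there. Then $X\le c\varepsilon^{p+1}\le\varepsilon^2/2$ on
$[0,\tau]$, provided $\varepsilon(N)$ is small. By continuity, these bounds hold on
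all of $I$. Now (W2) yields $\tau^*>2$ and $T(x_0)\ge t_1+r\lambda>T$, a
contradiction. Hence $\mathcal N(t_1)\ge\varepsilon$. This proves Corollary \ref{C3}
and Theorem \ref{T2}. \qed

\appendix
\section{Two Sobolev type inequalities}\label{App}

Let $B_h\subset\R^N$ be a ball of radius $h$, and let
$q=\frac{2N}{N-1}=\frac{N(p-1)}2$. The constants below depend only on $N$. If
$\varphi\in H^1(B_h\times(0,h))$ has mean $m$, then
\begin{equation}\label{A1}
\|\varphi(\cdot,0)-m\|_{L^q(B_h)}\le C\|D\varphi\|_{L^2(B_h\times(0,h))}.
\end{equation}
If $V\in H^1(B_h)$, and $\chi\ge0$ is Lipschitz and vanishes outside $B_h$, then
\begin{equation}\label{A2}
\int_{B_h}\chi^2|V|^{p+1}\le C\|V\|_{L^q(B_h)}^{p-1}
\int_{B_h}\big(\chi^2|\nabla V|^2+|\nabla\chi|^2V^2\big).
\end{equation}

\begin{proof}
Both sides of \eqref{A1} scale like $h^{(N-1)/2}$, so we may take $h=1$. On a bounded
Lipschitz domain of $\R^{N+1}$, the trace operator maps $H^1$ into $L^{2N/(N-1)}$ of
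the boundary. Apply this to $\varphi-m$ and use Poincar\'e's inequality.

For \eqref{A2} we may assume by density that $V$ is smooth. Let
$\beta=\frac{2N}{N+2}\in[1,N)$, so that $\frac1\beta=\frac1N+\frac12$. The
inequalities of Sobolev and H\"older give
\[
\big\|\chi|V|^{\frac{p+1}2}\big\|_{L^2}
\le C\big\|\nabla\big(\chi|V|^{\frac{p+1}2}\big)\big\|_{L^\beta}
\le C\big\||V|^{\frac{p-1}2}\big\|_{L^N(B_h)}
\big\|\chi|\nabla V|+|V||\nabla\chi|\big\|_{L^2(B_h)} .
\]
Squaring yields \eqref{A2}.
\end{proof}

\end{document}
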